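\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\g{\mathfrak{g}}
\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\Q{\mathcal{Q}}
\def\Aa{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\WW{\mathbb{W}}
\def\kk{\Bbbk}
\def\ff{\mathbf{f}}
\def\del{\partial}
\def\nonzero{\setminus \{0\}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
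\DeclareMathOperator{\sgn}{sgn}

\title{Wronskians and subalgebras of Krichever--Novikov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Buzaglo and Ingalls proved that an infinite-dimensional Lie algebra of vector fields on a smooth affine curve has finite codimension in the Lie algebra of all vector fields on a second, canonically defined, curve. We give a short and self-contained proof of their theorem. A classical Wronskian identity makes the Lie algebra a module over a ring of functions, and the theorem follows by clearing denominators in this ring.

    As an application, we describe these Lie algebras in terms of morphisms of curves and their branch points.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth affine curve over an algebraically closed field $\kk$ of characteristic zero. The vector fields on $C$ form an infinite-dimensional Lie algebra $\L_C$, called a \emph{Krichever--Novikov algebra} \cite{Schlichenmaier}. The basic examples are the one-sided Witt algebra $\WW_1 \coloneqq \L_{\Aa^1}$ and the Witt algebra $W \coloneqq \L_{\Aa^1 \nonzero}$. Geometry enters the study of $\L_C$ through the fact that vector fields can be multiplied by functions. An arbitrary Lie subalgebra has no obvious structure of this kind, which is what makes subalgebras hard to describe.

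Subalgebras of finite codimension in $W$ were described in \cite{PetukhovSierra}. The infinite-dimensional subalgebras of $\WW_1$ were studied in \cite{Buzaglo} and classified in \cite{BellBuzaglo}. Buzaglo and Ingalls then treated all curves, proving the following result \cite[Theorems 1.1 and 3.7]{BuzagloIngalls}. Our purpose is to give a simpler proof of it.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro main}
    Every infinite-dimensional Lie subalgebra $\g$ of $\L_C$ canonically determines a smooth affine curve $D$ and an embedding $\g \hookrightarrow \L_D$ whose image has finite codimension.
\end{theorem}

Our curve $D$ is the one in \cite{BuzagloIngalls}. The ratios of elements of $\g$ generate a subfield $F(\g)$ of $\kk(C)$, and $D$ is obtained from the smooth projective model of $F(\g)$ by deleting the poles of the elements of $\g$.

The proof in \cite{BuzagloIngalls}, which is the only earlier one we know of, constructs elements of $\g$ with prescribed poles. It has three stages. Formal normal forms from \cite{BellBuzaglo} control the pole orders at each point at infinity of $D$. A filtration and Serre duality then reduce the theorem to a dimension count. The count is carried out by induction on the number of points at infinity, which requires a delicate combinatorial argument to separate the poles at two such points.

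We need none of these stages. Instead, we show that $\g$ can be multiplied by many functions after all. Consider the \emph{ring of multipliers}
$$A \coloneqq \{a \in \kk(C) \mid a\g \subseteq \g\}.$$
For $v_1,v_2,v_3 \in \g$, the operator
\begin{equation}\label{eq:Razmyslov}
    \sum_{\sigma \in S_3} \sgn(\sigma) \ad v_{\sigma(1)} \ad v_{\sigma(2)} \ad v_{\sigma(3)}
\end{equation}
preserves $\g$, and it is multiplication by $-2$ times the Wronskian of $v_1,v_2,v_3$. Hence $A$ contains a nonconstant function. It follows in a few lines that $A$ has the same field of fractions and the same poles as the coordinate ring $\O_D$. Clearing denominators, we find a nonzero $\O_D$-submodule of $\L_D$ inside $\g$, and any such submodule has finite codimension.

The operators \eqref{eq:Razmyslov}, their expression as Wronskians, and the idea of recovering functions from them are not new. Razmyslov showed that, for a Lie algebra satisfying the standard identity of degree five, these operators generate a commutative algebra on which the Lie algebra acts by derivations. He used this to realize simple Lie algebras satisfying the identity as Lie algebras of derivations; see \cite{Razmyslov} and \cite[\S 46]{RazmyslovBook}. This was extended to prime Lie algebras in \cite{PogudinRazmyslov}, and Mathieu has recently used Razmyslov's algebra to identify certain simple filtered Lie algebras with Krichever--Novikov algebras \cite[Section 7]{Mathieu}. Our contribution is the observation that this idea, together with a comparison of poles in the spirit of Seidenberg's theorem on derivations and integral closure \cite{Seidenberg}, proves Theorem~\ref{thm:intro main}. We do not rely on any result from these works or from \cite{BuzagloIngalls}.

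The method also gives an explicit description of the subalgebras of $\L_C$, of the kind requested in \cite[Question 9.9]{BuzagloIngalls}. Write $\L_D(-nZ)$ for the vector fields on $D$ which vanish to order at least $n$ at every point of a finite set $Z$.

\begin{theorem}[Theorem~\ref{thm:classification}]\label{thm:intro classification}
    The infinite-dimensional subalgebras of $\L_C$ are exactly the Lie algebras $\g$ satisfying
    $$\L_D(-nZ) \subseteq \g \subseteq \L_D(-Z)$$
    for some dominant morphism $\pi \colon C \to D$ to a smooth affine curve, some finite set $Z \subseteq D$ containing the branch points of $\pi$, and some $n \geq 1$. Here vector fields on $D$ are lifted to $C$ along $\pi$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:multipliers}, we study the ring $A$ and define the curve $D$, and in Section~\ref{sec:examples} we compute both in two examples. We prove Theorem~\ref{thm:intro main} in Section~\ref{sec:proof} and Theorem~\ref{thm:intro classification} in Section~\ref{sec:classification}.

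\section{Preliminaries}\label{sec:prelim}

Our conventions are as follows.
\begin{itemize}
    \item The ground field $\kk$ is algebraically closed and has characteristic zero.
    \item Curves are irreducible, and derivations are $\kk$-linear.
    \item A curve $X$ has function field $\kk(X)$, and $\Q_X \coloneqq \Der(\kk(X))$.
    \item An affine curve $X$ has coordinate ring $\O_X$, and $\L_X \coloneqq \Der(\O_X) \subseteq \Q_X$.
\end{itemize}
This section collects the textbook facts about curves on which the proof depends.

Every finitely generated extension of $\kk$ of transcendence degree one is the function field of a unique smooth projective curve. Inclusions of such fields correspond to nonconstant morphisms between these curves, and such morphisms are finite and surjective \cite[Corollary I.6.12 and Proposition II.6.8]{Hartshorne}.

Let $X$ be a smooth curve. The space $\Q_X$ has dimension one over $\kk(X)$, so any $u,v \in \Q_X$ with $v \neq 0$ have a \emph{ratio} $u/v \in \kk(X)$. A uniformizer $t$ at a point $p \in X$ gives an embedding $\kk(X) \subseteq \kk((t))$, and $\del_t = \frac{d}{dt}$ spans $\Q_X$.

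\begin{definition}
    The \emph{order} at $p$ of $v = f\del_t \in \Q_X$ is $\ord_p(v) \coloneqq \ord_p(f)$, which does not depend on $t$. We call $v$ \emph{regular} at $p$ if $\ord_p(v) \geq 0$; otherwise $p$ is a \emph{pole} of $v$.
\end{definition}

When $X$ is affine, $\L_X$ is the space of sections of the tangent bundle, so it consists of the elements of $\Q_X$ which are regular at every point of $X$.

Finally, let $v \in \Q_X$ and $a \in \kk(X)$ be nonzero. Differentiating the Laurent series of $a$ shows that $v(a) \neq 0$ if $a \notin \kk$, and that
\begin{equation}\label{eq:order}
    \ord_p(v(a)) = \ord_p(a) + \ord_p(v) - 1 \qquad \text{if } \ord_p(a) \neq 0.
\end{equation}

\section{Associating rings to subalgebras}\label{sec:multipliers}

From now on, $C$ is a smooth affine curve, $\widetilde{C}$ is its smooth projective model, and $\g \subseteq \L_C$ is an infinite-dimensional Lie subalgebra. We attach a field and a ring to $\g$. The field comes from \cite[Definition 5.2]{Buzaglo} and \cite[Definition 3.2]{BuzagloIngalls}.

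\begin{definition}
    The \emph{field of ratios} $F(\g)$ is the subfield of $\kk(C)$ generated by all $u/v$ with $u,v \in \g$ and $v \neq 0$. The \emph{ring of multipliers} of $\g$ is the $\kk$-algebra
    $$A \coloneqq \{a \in \kk(C) \mid a\g \subseteq \g\}.$$
\end{definition}

Our source of multipliers is the following known identity, whose left-hand side is the operator \eqref{eq:Razmyslov} applied to $w$.

\begin{lemma}\label{lem:Wronskian}
    Let $\del \in \Q_C \nonzero$, and write $f' \coloneqq \del(f)$. Let $v_i = f_i\del \in \Q_C$ for $i = 1,2,3$, and set
    $$\Delta \coloneqq \det\begin{pmatrix} f_1 & f_2 & f_3 \\ f_1' & f_2' & f_3' \\ f_1'' & f_2'' & f_3'' \end{pmatrix}.$$
    Then, for all $w \in \Q_C$,
    $$[[v_1,v_2],[v_3,w]] + [[v_2,v_3],[v_1,w]] + [[v_3,v_1],[v_2,w]] = -2\Delta w.$$
    In particular, if $v_1,v_2,v_3 \in \g$, then $\Delta \in A$.
\end{lemma}
\begin{proof}
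    Write $w = g\del$. Since $[f\del,g\del] = (fg' - f'g)\del$ and $(fg' - f'g)' = fg'' - f''g$, the coefficient of $\del$ in $[[v_1,v_2],[v_3,w]]$ is
    $$(f_1f_2' - f_1'f_2)(f_3g'' - f_3''g) - (f_1f_2'' - f_1''f_2)(f_3g' - f_3'g).$$
    Let $\ff$ be the row $(f_1,f_2,f_3)$. Summing over the cyclic permutations of $1,2,3$, and recognizing expansions of determinants along the last row, we get
    $$\det(\ff,\ff',\ff)\,g'' - \det(\ff,\ff',\ff'')\,g - \det(\ff,\ff'',\ff)\,g' + \det(\ff,\ff'',\ff')\,g.$$
    The first and third terms vanish, and each of the other two equals $-\Delta g$.
\end{proof}

We deduce that $A$ is large enough to recover the field of ratios. The last two parts below parallel properties of Razmyslov's algebra; see \cite[Section 2]{PogudinRazmyslov}.

\begin{proposition}\label{prop:multipliers}
    The ring $A$ has the following properties.
    \begin{enumerate}
        \item It contains a nonconstant function.\label{item:nonconstant}
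        \item We have $u(A) \subseteq A$ for all $u \in \g$.\label{item:stable}
        \item Its field of fractions is $F(\g)$.\label{item:fractions}
    \end{enumerate}
\end{proposition}
\begin{proof}
    \eqref{item:nonconstant} Let $t$ be a uniformizer at any point of $C$, so that $\g \subseteq \kk[[t]]\del_t$. Gaussian elimination in a four-dimensional subspace of $\g$ gives elements
    $$v_i = (t^{n_i} + \text{higher terms})\del_t \in \g, \qquad 0 \leq n_0 < n_1 < n_2 < n_3.$$
    Apply Lemma~\ref{lem:Wronskian} to $v_1,v_2,v_3$ with $\del = \del_t$. The determinant with columns $(1,n_i,n_i(n_i - 1))$ is a Vandermonde determinant, so the resulting element of $A$ is
    $$\Delta = (n_2 - n_1)(n_3 - n_1)(n_3 - n_2)\,t^{n_1 + n_2 + n_3 - 3} + \text{higher terms}.$$
    It is nonconstant because $n_1 + n_2 + n_3 \geq 6$.

    \eqref{item:stable} If $a \in A$, then $u(a)v = [u,av] - a[u,v] \in \g$ for all $v \in \g$. Thus $u(a) \in A$.

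    \eqref{item:fractions} Let $u,v \in \g$ with $v \neq 0$. Every $a \in A$ is a ratio, namely $(av)/v$, so $A \subseteq F(\g)$. Conversely, $v(\Delta) \neq 0$, so $u/v = u(\Delta)/v(\Delta)$. By \eqref{item:stable}, this is a quotient of elements of $A$.
\end{proof}

Since $\kk(\Delta) \subseteq F(\g) \subseteq \kk(C)$, the field $F(\g)$ is finitely generated of transcendence degree one over $\kk$. By parts \eqref{item:stable} and \eqref{item:fractions}, it is preserved by $\g$. The restriction map $\g \to \Der(F(\g))$ is an $A$-linear homomorphism of Lie algebras, and it is injective because $v(\Delta) \neq 0$ for $v \neq 0$. We use it to regard $\g$ as a subalgebra of $\Der(F(\g))$. This allows us to define the curve of \cite[Definition 3.5]{BuzagloIngalls}.

\begin{definition}
    Let $\widetilde{D}$ be the smooth projective curve with function field $F(\g)$, and let $\pi \colon \widetilde{C} \to \widetilde{D}$ be the morphism given by the inclusion $F(\g) \subseteq \kk(C)$. Set
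    $$D \coloneqq \{p \in \widetilde{D} \mid \text{every element of } \g \text{ is regular at } p\}.$$
\end{definition}

We can now state the precise form of Theorem~\ref{thm:intro main}, which we prove in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
    The set $D$ is a nonempty affine open subset of $\widetilde{D}$, and $\g$ is a subalgebra of finite codimension in $\L_D$.
\end{theorem}

\section{Examples}\label{sec:examples}

This section is not needed for the proof. In our first example, which is \cite[Example 4.4]{BuzagloIngalls}, the multipliers are exactly the functions on $D$.

\begin{example}
    Let $\g \subseteq W$ be spanned by $v_n \coloneqq (t^n - t^{-n})t\del_t$ for $n \geq 1$, and put $s \coloneqq t + t^{-1}$. The ratio $v_n/v_1$ is a polynomial in $s$ of degree $n - 1$, so $\g = \kk[s]v_1$ and $A = \kk[s]$. Since $v_1(s) = s^2 - 4$, we have $\g = \kk[s](s^2 - 4)\del_s$, and $D$ is the affine line with coordinate $s$. The multiplier that Lemma~\ref{lem:Wronskian} produces from $v_1,v_2,v_3$ is $2(s^2 - 4)^3$.
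\end{example}

In general, $A$ may be smaller than $\O_D$. This is why a denominator appears in the proof.

\begin{example}
    Let $\g \coloneqq \spn\{t\del_t, t^3\del_t, t^4\del_t, t^5\del_t, \dots\} \subseteq \WW_1$. Then $D = \Aa^1$, while $A = \kk[t^2,t^3]$ is the coordinate ring of a cuspidal cubic. Thus $A \neq \O_D$, but $t^2\O_D \subseteq A$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that $\g$ and $A$ have the same poles on $\widetilde{D}$.

\begin{lemma}\label{lem:same poles}
    A point $p \in \widetilde{D}$ lies in $D$ if and only if every element of $A$ is regular at $p$.
\end{lemma}
\begin{proof}
    Suppose $a \in A$ has a pole at $p$, and let $v \in \g \nonzero$. Then $a^nv \in \g$ has a pole at $p$ for $n \gg 0$, so $p \notin D$.

    Conversely, suppose $v \in \g$ has a pole at $p$, so that $d \coloneqq 1 - \ord_p(v) \geq 2$. By Proposition~\ref{prop:multipliers}\eqref{item:fractions}, a uniformizer at $p$ is a quotient of two elements of $A$. One of the two, say $a$, has order not divisible by $d$. The integers $\ord_p(a) - nd$ are then all nonzero, so we may apply \eqref{eq:order} repeatedly to get
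    $$\ord_p(v^n(a)) = \ord_p(a) - nd \qquad \text{for all } n \geq 0.$$
    Hence $v^n(a)$ has a pole at $p$ for $n \gg 0$, and it lies in $A$ by Proposition~\ref{prop:multipliers}\eqref{item:stable}.
\end{proof}

It follows that only finitely many points were deleted from $\widetilde{D}$.

\begin{corollary}\label{cor:finite}
    We have $\pi(C) \subseteq D$, and the set $\widetilde{D} \setminus D$ is finite and nonempty.
\end{corollary}
\begin{proof}
    Let $a \in A$, $v \in \g \nonzero$ and $q \in C$. Since $a^nv \in \L_C$ for all $n \geq 0$, the function $a$ is regular at $q$, and hence at $\pi(q)$. So $\pi(C) \subseteq D$ by Lemma~\ref{lem:same poles}. As $\pi$ is surjective, $\widetilde{D} \setminus D$ is contained in the finite set $\pi(\widetilde{C} \setminus C)$. It is nonempty because a nonconstant element of $A$ has a pole on $\widetilde{D}$.
\end{proof}

It remains to clear denominators.

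\begin{proof}[Proof of Theorem~\ref{thm:main}]
    For each of the finitely many points $p \in \widetilde{D} \setminus D$, the elements of $A$ which are regular at $p$ form a proper subspace of $A$, by Lemma~\ref{lem:same poles}. Since $\kk$ is infinite, some $x \in A$ lies in none of these subspaces. By the same lemma, the set of poles of $x$ is exactly the nonempty set $\widetilde{D} \setminus D$. Thus $x \colon \widetilde{D} \to \PP^1$ is nonconstant, hence finite, and $D = x^{-1}(\Aa^1)$. Therefore $D$ is an affine open subset of $\widetilde{D}$, and
    $$\O_D = \kk[x]b_1 + \dots + \kk[x]b_m$$
    for some $b_1,\dots,b_m \in \O_D$. The definition of $D$ gives $\g \subseteq \L_D$.

    By Proposition~\ref{prop:multipliers}\eqref{item:fractions}, there exists $c \in A \nonzero$ with $cb_i \in A$ for all $i$. Since $\kk[x] \subseteq A$, we get
    \begin{equation}\label{eq:conductor}
        c\,\O_D \subseteq A.
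    \end{equation}
    Choose $v \in \g \nonzero$ and put $w \coloneqq cv$. Then $\O_D w \subseteq Av \subseteq \g$. An element $u \in \L_D$ lies in $\O_D w$ as soon as $\ord_p(u) \geq \ord_p(w)$ at each of the finitely many zeros $p \in D$ of $w$. This amounts to finitely many linear conditions on $u$, so $\g$ has finite codimension in $\L_D$.
\end{proof}

\begin{remark}
    The argument only used that $\dim \g \geq 4$. It therefore also recovers the classical fact that a finite-dimensional subalgebra of $\L_C$ has dimension at most three.
\end{remark}

\section{Classification of subalgebras of Krichever--Novikov algebras}\label{sec:classification}

We now refine the last step of the proof to locate $\g$ inside $\L_D$. For $\WW_1$ and $W$, results of this kind are \cite[Proposition 3.2.7]{PetukhovSierra}, \cite[Theorem 2.8]{BellBuzaglo} and \cite[Theorem 9.3 and Corollary 9.7]{BuzagloIngalls}.

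\begin{notation}
    For a smooth affine curve $X$, a finite subset $Y \subseteq X$ and $n \geq 1$, let
    $$\L_X(-nY) \coloneqq \{v \in \L_X \mid \ord_p(v) \geq n \text{ for all } p \in Y\}.$$
    Equivalently, $\L_X(-nY) = J^n\L_X$, where $J \subseteq \O_X$ is the ideal of $Y$.

    Given a dominant morphism $\rho \colon C \to X$, let $B_\rho \subseteq X$ be its finite set of \emph{branch points}, that is, the images of the points of $C$ at which $\rho$ ramifies. Derivations extend uniquely along the finite extension $\kk(X) \subseteq \kk(C)$, so we regard $\Q_X$ as a subalgebra of $\Q_C$.
\end{notation}

The branch points determine which vector fields on $X$ remain regular on $C$. The order formula in the next proof is also found in \cite[Lemma 5.1]{BuzagloIngalls}.

\begin{lemma}\label{lem:branch}
    With this notation, $\L_C \cap \L_X = \L_X(-B_\rho)$.
\end{lemma}
\begin{proof}
    Let $v \in \L_X \nonzero$ and $q \in C$. Let $s$ be a uniformizer at $p \coloneqq \rho(q)$, so that $e \coloneqq \ord_q(s)$ is the ramification index. Since $v = v(s)\del_s$, equation \eqref{eq:order} at $q$ gives
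    $$e\ord_p(v) = \ord_q(v(s)) = e + \ord_q(v) - 1.$$
    Hence $v$ is regular at $q$ if and only if $e = 1$ or $\ord_p(v) \geq 1$.
\end{proof}

To obtain the classification, we consider all the denominators in \eqref{eq:conductor} at once.

\begin{theorem}\label{thm:classification}
    Let $Z \subseteq D$ be the set of common zeros of the elements of $\g$. Then $Z$ is finite and contains the branch points of $\pi \colon C \to D$, and for some $n \geq 1$ we have
    $$\L_D(-nZ) \subseteq \g \subseteq \L_D(-Z).$$
    Conversely, let $\rho \colon C \to X$ be a dominant morphism to a smooth affine curve, let $Y \subseteq X$ be a finite set containing $B_\rho$, and let $n \geq 1$. Then every Lie algebra between $\L_X(-nY)$ and $\L_X(-Y)$ is an infinite-dimensional subalgebra of $\L_C$.
\end{theorem}
\begin{proof}
    The set $Z$ is finite because $\g \neq 0$, and $\g \subseteq \L_D(-Z)$ by definition. Since $\g \subseteq \L_C \cap \L_D$, Lemma~\ref{lem:branch} shows that $Z$ contains the branch points.

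    We have $A \subseteq \O_D$ by Lemma~\ref{lem:same poles}. The conductor $I \coloneqq \{c \in \O_D \mid c\,\O_D \subseteq A\}$ is an ideal of $\O_D$ contained in $A$, and it is nonzero by \eqref{eq:conductor}. It is preserved by $\g$, because
    $$v(c)b = v(cb) - c\,v(b) \in A \qquad \text{for all } v \in \g,\ c \in I,\ b \in \O_D.$$
    Let $p \in D \setminus Z$. Choose $v \in \g$ with $\ord_p(v) = 0$, and choose $c \in I$ of minimal order at $p$. Then $\ord_p(c) = 0$, since otherwise $v(c) \in I$ would have smaller order, by \eqref{eq:order}. So the $\O_D$-submodule $I\g$ of $\L_D$ contains a vector field $cv$ which does not vanish at $p$. The finitely generated module $\L_D/I\g$ is therefore supported on $Z$, and so it is annihilated by a power of the ideal of $Z$. Thus $\L_D(-nZ) \subseteq I\g \subseteq \g$ for some $n \geq 1$.

    For the converse, $\L_X(-nY)$ is infinite-dimensional, and $\L_X(-Y) \subseteq \L_C$ by Lemma~\ref{lem:branch}.
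\end{proof}

\begin{remark}
    If the elements of $\g$ have no common zero on $D$, then Theorem~\ref{thm:classification} says that $\pi \colon C \to D$ is \'etale and that $\g = \L_D$.
\end{remark}

\end{document}
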